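# Rank two bundles on Fano threefolds of genus 7: irreducibility and Lagrangian curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X\subset\mathbb P^8$ be a smooth complex prime Fano threefold of genus 7. It is a linear section of the spinor tenfold $\Sigma\subset\mathbb P^{15}$. The orthogonal linear section is a canonical curve $\Gamma$ of genus 7, whose canonical bundle we denote by $K$.

Let $M_d=M_X(2;1,d)$ be the moduli space of stable rank two vector bundles on $X$ with $c_1=1$ and $c_2=d$. Let $MI_d\subset M_d$ be the open subscheme of *instantons*, defined by $H^1(F(-1))=0$, or equivalently by $H^\bullet(F(-1))=0$.

**Previous results.** The space $M_d$ is empty for $d\le4$, and $M_5\cong\Gamma$.

- Iliev and Markushevich [IM] proved that, for general $X$, the space $M_6$ is irreducible and the Abel–Jacobi map sends it birationally onto $\operatorname{Sing}\Theta=W^1_6(\Gamma)$.
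- Brambilla and Faenzi [BF] identified the moduli space of stable sheaves with $c_2=6$ with $W^1_6(\Gamma)$. For every $d\ge6$, under a mild generality assumption, they showed that *one component* of $MI_d$ is *birational* to a component of a Brill–Noether locus of rank $d-5$ on $\Gamma$.
- Ciliberto, Flamini and Knutsen [CFK] found a reduced component of dimension $2d-9$ on every $X$ for $5\le d\le10$. They also obtained equidimensionality for $d\le8$.
- Comaschi and Faenzi [CF] showed that $MI_d\neq\emptyset$ for every $X$ and every $d\ge5$. They attached a bundle on $\Gamma$ to each instanton and proved that it is simple on a dense subset of one component.

Faenzi [Fa] suggested that $MI_d$ might be irreducible for general $X$. To my knowledge, no case with $d\ge7$ was known.

**New results.** The first theorem decides the irreducibility of $M_d$ for every $d$.

**Theorem A.**
1. *If $X$ is general and $5\le d\le9$, then $M_d=MI_d$ is irreducible and generically smooth of dimension $2d-9$.*
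2. *For every smooth $X$ and every $d\ge10$, the space $M_d$ is disconnected.*

*Thus, for general $X$, the space $M_X(2;1,d)$ is nonempty and irreducible if and only if $5\le d\le 9$.*

The second theorem describes all instantons on all $X$. Fix a vector space $V$ of dimension $2r$ and a nondegenerate $\omega\in\Lambda^2V$. Let $LG_r$ be the Lagrangian Grassmannian of $r$-dimensional quotients of $V$ that kill $\omega$, with universal quotient $\mathcal Q$. Call a map $f:\Gamma\to LG_r$ *regular* if $\deg f^*\mathcal Q=5r+1$ and
$$\Lambda^2V/\mathbb C\omega\longrightarrow H^0(\Gamma,\Lambda^2f^*\mathcal Q)$$
is bijective. Regular maps form an open subscheme $\mathrm{Reg}_r\subset\operatorname{Hom}(\Gamma,LG_r)$. The functor $\Phi^!$ below is recalled in §2.

**Theorem B.** *Let $X$ be any smooth prime Fano threefold of genus 7. Let $d\ge6$ and $r=d-5$.*
1. *For every $F\in MI_d$, the bundle $\Phi^!F$ is stable. The map $F\mapsto\Phi^!F$ is an open immersion of $MI_d$ into the Brill–Noether scheme $W^{2r-1}_{r,5r+1}$ of stable bundles on $\Gamma$ of rank $r$ and degree $5r+1$ with at least $2r$ sections.*
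2. *Its image consists exactly of the bundles $f^*\mathcal Q$ with $f$ regular, and $\mathrm{Reg}_r\to MI_d$ is a principal $PSp(2r)$-bundle.*

The third theorem is the analogue for $d=7$ of the parametrization of $\operatorname{Sing}\Theta$. Let $Z\subset\operatorname{Pic}^{11}(\Gamma)$ be the closure of the set of $L$ with $h^0(L)=5$ for which $\operatorname{Sym}^2H^0(L)\to H^0(L^2)$ is not injective.

**Theorem C.** *For general $X$, the locus $Z$ is an irreducible fivefold of class $\frac52\theta^2$. Up to translation, the Abel–Jacobi map sends $M_7$ birationally onto $Z$.*

The irreducibility of $MI_d$ for $d\ge10$ is not settled here.

The proof of Theorem B starts from the resolution of [BF]. The proof of Theorem A(1) follows the monodromy strategy of [IM]. Its main new step is the control of nonreduced zero loci in §7.

## 2. Preliminaries

Stability means slope stability, and $H$ is the hyperplane class. We use the following known facts. For (F1) and (F2), see [Ku] and [BF, §2].

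**(F1)** Let $\mathcal U$ and $\mathcal U_-$ be the rank five tautological bundles on $X$ and $\Gamma$. There are exact sequences
$$0\to\mathcal U\to\mathcal O_X^{10}\to\mathcal U^\vee\to0,\qquad 0\to\mathcal E^\vee\to\mathcal U_-\to\mathcal U^\vee\to\mathcal E\to0,$$
the second on $X\times\Gamma$. Here $\mathcal E$ has rank two and determinant $\mathcal O_X(1)\boxtimes K$. Let $\mathcal T$ be the image of $\mathcal U_-\to\mathcal U^\vee$.

For $y\in\Gamma$, the bundles $\mathcal E_y$, $\mathcal U^\vee$, $\mathcal T_y$ are stable of slopes $\frac12,\frac25,\frac13$. For $x\in X$, the bundle $\mathcal E_x$ is stable, $h^0(\mathcal E_x)=5$ and $h^0(\mathcal T_x)=0$. Also $H^\bullet(\mathcal U)=0$ and $H^\bullet(\Lambda^2\mathcal U)=\mathbb C[-1]$.

**(F2)** The functor $\Phi:D^b(\Gamma)\to D^b(X)$ with kernel $\mathcal E$ is fully faithful, and
$$D^b(X)=\langle\mathcal O_X,\mathcal U^\vee,\Phi D^b(\Gamma)\rangle,$$
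with $\mathcal U^\vee$ exceptional. The right adjoint $\Phi^!$ has kernel $\mathcal E(-H)[1]$.

**(F3)** A very general hyperplane section $S$ is a K3 surface with $\operatorname{Pic}S=\mathbb ZH$. A stable torsion-free sheaf of rank two with $c_1=1$ restricts to a stable sheaf on $S$ (Maruyama). A stable sheaf on $S$ with Mukai vector $(n,kH,a)$ satisfies $12k^2-2na\ge-2$. In rank two with $c_1=1$ we have $a=8-c_2$, so $c_2\ge5$.

**(F4)** The curve $\Gamma$ has no $g^1_4$. Smooth conics and twisted cubics on $X$ are parametrized by open subsets of $\Gamma^{(2)}$ and $\Gamma^{(3)}$ ([IM, Proposition 2.2], [BF, §4]).

**(F5)** Suppose $X$ is general. Then $\Gamma$ is Petri general, and $W^1_5$, $W^1_6$ are irreducible of dimensions 1 and 3 [ACGH]. Every line has normal bundle $\mathcal O\oplus\mathcal O(-1)$, and the lines sweep out an irreducible surface in $|7H|$ [IM, Proposition 2.1].

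We record some consequences. Write $\Phi^i$ for the cohomology sheaves of $\Phi$. By (F1) and relative duality,
$$\Phi^0\mathcal O_\Gamma=\mathcal U^\vee,\qquad\Phi^1\mathcal O_\Gamma=\mathcal U(1).$$
Since $\mathcal U\in\langle\mathcal O_X,\mathcal U^\vee\rangle$, Serre duality gives, for every sheaf $\mathcal A$ on $\Gamma$,
$$R\!\operatorname{Hom}(\mathcal U(1),\Phi\mathcal A)=0,\quad\text{and hence}\quad \operatorname{Hom}(\mathcal U^\vee,\Phi\mathcal A)=H^0(\mathcal A).\tag{1}$$

The first sequence of (F1), tensored with $\mathcal U$, gives $H^\bullet(\mathcal U\otimes\mathcal U)=\mathbb C[-1]$. By Serre duality,
$$H^\bullet((\operatorname{Sym}^2\mathcal U^\vee)(-1))=0,\qquad H^\bullet((\Lambda^2\mathcal U^\vee)(-1))=\mathbb C[-2].\tag{2}$$

Evaluating on $\mathcal O_\Gamma$ and on points shows that $\Phi\mathcal A$ has rank $2\deg\mathcal A$ and $c_1=\deg\mathcal A-\operatorname{rk}\mathcal A$. Define additive functions on $K_0(X)$ by
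$$\delta=2c_1-\operatorname{rk},\qquad\varepsilon=5c_1-2\operatorname{rk}.$$
On the class $[\Phi\mathcal A]-m[\mathcal U^\vee]$ they take the values
$$\delta=m-2\operatorname{rk}\mathcal A,\qquad\varepsilon=\deg\mathcal A-5\operatorname{rk}\mathcal A.\tag{3}$$

## 3. Proof of Theorem B

In Steps 1–4 we fix $F\in MI_d$ with $d\ge6$ and put $\mathcal F=\Phi^!F$. Since $F^\vee=F(-1)$, we have $\operatorname{Ext}^\bullet(F,\mathcal O_X)=0$.

### Step 1. The resolution

We show that $\mathcal F$ is a bundle of rank $r$ and degree $5r+1$, that $V=H^0(\mathcal F)$ has dimension $2r$, and that there is an exact sequence, as in [BF],
$$0\to V\otimes\mathcal U^\vee\to\Phi\mathcal F\to F\to0.\tag{4}$$

Stability gives $\operatorname{Ext}^i(\mathcal E_y,F)=0$ for $i=0,3$. It also gives
$$\operatorname{Ext}^2(\mathcal E_y,F)^*=\operatorname{Ext}^1(F,\mathcal E_y^\vee)=\operatorname{Hom}(F,\mathcal T_y)=0.$$
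So $\mathcal F$ is a vector bundle, of rank $-\chi(\mathcal E_y,F)=d-5$.

The cone of $\Phi\mathcal F\to F$ lies in $\langle\mathcal O_X,\mathcal U^\vee\rangle\cap{}^\perp\mathcal O_X=\langle\mathcal U^\vee\rangle$. By stability and Serre duality, $\operatorname{Ext}^i(F,\mathcal U^\vee)=\operatorname{Ext}^{i+1}(F,\mathcal U)$ vanishes for $i\neq1$. This gives (4) for some vector space $V$, and $V\subset H^0(\mathcal F)$ by (1). Formula (3) gives $\dim V=2r$ and $\deg\mathcal F=5r+1$.

To prove $V=H^0(\mathcal F)$ we need $\operatorname{Hom}(\mathcal U^\vee,F)=0$. By stability, the image $F'$ of a nonzero map has rank two and $c_1=1$. In particular $c_2(F')\ge d$.

Let $S$ be very general. Since $\mathcal U$ is exceptional and $S$ is anticanonical, $\mathcal U_S^\vee$ is simple and rigid. Its Mukai vector is $(5,2H,5)$, and it is stable by [Mu, Proposition 3.14]. Its subsheaves of rank at most two therefore have $c_1\le0$. So the kernel of $\mathcal U^\vee_S\to F'_S$ is stable, with Mukai vector $(3,H,c_2(F')-3)$. Now (F3) forces $c_2(F')\le5$, a contradiction.

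### Step 2. Stability

**Lemma 3.1.** *Let $\mathcal A\subsetneq\mathcal F$ be a subsheaf and let $\mathcal G=\mathcal F/\mathcal A$.*

*(a) We have $\deg\mathcal G>5\operatorname{rk}\mathcal G$.*

*(b) If $\mathcal A$ is nonzero and globally generated, then $h^0(\mathcal A)<2\operatorname{rk}\mathcal A$.*

*Proof.* By (4), $H^1(\mathcal F\otimes\mathcal E_x)=0$ for all $x$. The same then holds for $\mathcal G$, so $\Phi\mathcal G$ is a vector bundle. Put $W=H^0(\mathcal A)$, $W'=V/W\subset H^0(\mathcal G)$ and $Q=\Phi^1\mathcal A$. Let $N$ and $P$ be the kernel and cokernel of $W'\otimes\mathcal U^\vee\to\Phi\mathcal G$. The snake lemma gives
$$0\to N\to\Phi^0\mathcal A/(W\otimes\mathcal U^\vee)\to F\to P\to Q\to0.$$
Let $I$ be the image of $F$ in $P$. By (3),
$$\deg\mathcal G-5\operatorname{rk}\mathcal G=\varepsilon(I)+\varepsilon(Q)-\varepsilon(N),$$
$$2\operatorname{rk}\mathcal A-h^0(\mathcal A)=\delta(I)+\delta(Q)-\delta(N).$$

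Take a reduced divisor $\Delta\subset\Gamma$ of large degree. Then $Q$ is a quotient of $\Phi(\mathcal A(\Delta)|_\Delta)$, which is a sum of bundles $\mathcal E_y$. So $I$ and $Q$ are both quotients of semistable bundles of slope $\frac12$. Each of them therefore has $\delta\ge0$ and $\varepsilon=\frac52\delta+\frac12\operatorname{rk}\ge0$, and $\varepsilon=0$ forces its support to have codimension at least two.

If $N\ne0$, then $\varepsilon(N)<0$. Otherwise the saturated subsheaf $N\subset W'\otimes\mathcal U^\vee$ would have slope $\frac25$ and would contain $w\otimes\mathcal U^\vee$ for some $w\neq0$, contrary to (1). Consequently $\delta(N)<0$ as well.

We claim that the following is impossible:

$(*)$ $N=0$ and $P$ is supported in codimension at least two.

Indeed, $P$ would have projective dimension at most one, so $P=0$. Then $\Phi\mathcal G\cong W'\otimes\mathcal U^\vee$, and semiorthogonality gives $\mathcal G=0$. The first displayed identity now proves (a).

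Suppose (b) fails. Then $N=0$ and $\delta(I)=\delta(Q)=0$. Since $\mathcal A$ is globally generated, $Q$ is a quotient of $W\otimes\mathcal U(1)$, which is semistable of slope $\frac35$. Hence $Q$ is supported in codimension at least two.

By stability of $F$, either $I$ is supported in codimension at least two, or $I=F$. The first case is $(*)$. In the second case $\operatorname{Ext}^1(Q,F)=0$, because $F$ is locally free. So $Q$ is a direct summand of $P$. It has projective dimension at most one and hence vanishes. Then $\Phi\mathcal A\cong W\otimes\mathcal U^\vee$, so $\mathcal A=0$, a contradiction. ∎

By (a), a quotient of rank $0<s<r$ has slope at least $5+\frac1s>5+\frac1r$. So $\mathcal F$ is stable. Applying (b) to the subsheaf generated by $V$ shows that $\mathcal F$ is globally generated.

### Step 3. The vanishing $H^1(\Lambda^2\mathcal F)=0$

Put $B=V\otimes\mathcal U^\vee$ and $P=\Phi\mathcal F$. From (4) we get the exact sequence
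$$0\to(\operatorname{Sym}^2B)(-1)\to B\otimes P(-1)\to(\Lambda^2P)(-1)\to\mathcal O_X\to0.$$
The second term is acyclic by (1). The first has cohomology $\Lambda^2V[-2]$ by (2). Hence
$$H^2((\Lambda^2P)(-1))=0,\qquad\chi((\Lambda^2P)(-1))=1-\tbinom{2r}2=-(r-1)(2r+1).\tag{5}$$

On $X\times\Gamma\times\Gamma$, consider the bundle $(\mathcal E\otimes\mathcal F)_{12}\otimes(\mathcal E\otimes\mathcal F)_{13}(-H)$. It is equivariant for the exchange of the two copies of $\Gamma$. Its derived direct image on $X$ is $P\otimes P(-1)$ with the usual involution.

Since $\Phi^!\Phi\cong\mathrm{id}$, the derived direct image of $\mathcal E_{12}\otimes\mathcal E_{13}(-H)$ on $\Gamma\times\Gamma$ is the structure sheaf of the diagonal, placed in degree one. The involution acts on that sheaf by a constant sign. Taking anti-invariants, we find that $H^\bullet((\Lambda^2P)(-1))$ is either $H^\bullet(\Lambda^2\mathcal F)[-1]$ or $H^\bullet(\operatorname{Sym}^2\mathcal F)[-1]$. But
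$$\chi(\Lambda^2\mathcal F)=(r-1)(2r+1),\qquad\chi(\operatorname{Sym}^2\mathcal F)=(r+1)(2r+1).$$
By (5) the first alternative holds, and $H^1(\Lambda^2\mathcal F)=0$.

### Step 4. The symplectic form

We now have $h^0(\Lambda^2\mathcal F)=\dim\Lambda^2V-1$. Let $\omega\neq0$ be any element of the kernel of $\Lambda^2V\to H^0(\Lambda^2\mathcal F)$. Let $W\subset V$ be the smallest subspace with $\omega\in\Lambda^2W$, and let $\mathcal A\subset\mathcal F$ be the subsheaf generated by $W$.

The dual of a general fibre of $\mathcal A$ is isotropic in $(W^*,\omega)$, so $2\operatorname{rk}\mathcal A\le\dim W$. Lemma 3.1(b) gives $\mathcal A=\mathcal F$, and hence $W=V$.

Thus every nonzero element of the kernel is nondegenerate. The Pfaffian has a zero on any pencil, so the kernel is one-dimensional. Therefore $V\otimes\mathcal O_\Gamma\to\mathcal F$ defines a regular map.

### Step 5. The converse

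Let $f$ be regular and put $\mathcal F=f^*\mathcal Q$. Riemann–Roch gives $H^1(\Lambda^2\mathcal F)=0$. We claim that $\operatorname{Hom}(\mathcal F,\mathcal E_x)=0$ for every $x\in X$.

A map of rank two would give a nonzero map $\Lambda^2\mathcal F\to K$, which is impossible. A map of rank one has as its image a line bundle $A$ of degree at most 5. Then $r\ge2$, and $h^0(A)\le2$ by (F4). So some plane $\Pi\subset V^*$ contains all the lines $A_y^\vee\subset\mathcal F_y^\vee$. The plane $\omega(\Pi)\subset V$ meets the kernel of every map $V\to\mathcal F_y$ nontrivially. Hence its second exterior power maps to zero in $H^0(\Lambda^2\mathcal F)$. As $r\geq2$, this contradicts regularity, and the claim follows.

Serre duality and the sequence $0\to\mathcal F^\vee\to V\otimes\mathcal O\to\mathcal F\to0$ now give, for all $x\in X$,
$$H^1(\mathcal F\otimes\mathcal E_x)=0,\qquad V\otimes H^0(\mathcal E_x)\hookrightarrow H^0(\mathcal F\otimes\mathcal E_x).\tag{6}$$

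For any $\mathcal F$ of rank $r$ and degree $5r+1$ satisfying (6) with $\dim V=2r$, the cokernel $F$ of $V\otimes\mathcal U^\vee\to\Phi\mathcal F$ is a rank two bundle with $c_1=1$. By (F2), $\operatorname{Ext}^\bullet(F,\mathcal O_X)=0$ and $\Phi^!F=\mathcal F$. So $F$ is stable, is an instanton, and has $c_2=r+5$. Step 1 then gives $V=H^0(\mathcal F)$.

### Step 6. Families

Let $W^\circ\subset W^{2r-1}_{r,5r+1}$ be the open subscheme where $h^0(\mathcal F)=2r$ and (6) holds. For a family in $W^\circ$, the direct image of $\mathcal F$ on the base is locally free and commutes with base change. So the cokernel construction defines a morphism $W^\circ\to MI_d$.

Conversely, take a family $F$ of instantons over any base. The formation of $\mathcal F=\Phi^!F$ commutes with base change. The kernel of $\Phi\mathcal F\to F$ is a vector bundle which is fibrewise a sum of copies of the exceptional bundle $\mathcal U^\vee$. It is therefore $\mathcal U^\vee\boxtimes\mathcal V$ for a bundle $\mathcal V$ on the base. By the relative form of (1), $\mathcal V$ maps to the direct image of $\mathcal F$, inducing $\mathcal V_t\cong H^0(\mathcal F_t)$ at every point. So that direct image is $\mathcal V$ and commutes with base change. This defines the inverse morphism $MI_d\to W^\circ$ and proves part (1).

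By Steps 3 and 4, the kernel of the map from $\Lambda^2\mathcal V$ to the direct image of $\Lambda^2\mathcal F$ is a line subbundle of nondegenerate forms. A lift of the family to $\mathrm{Reg}_r$ is, locally on the base, a trivialization of $\mathcal V$ up to scalars that carries this line to $\mathbb C\omega$. Such trivializations form a torsor under $GSp(2r)/\mathbb G_m=PSp(2r)$. This proves part (2). ∎

## 4. A distinguished component

Assume $X$ is general. The following construction is the counterpart on $\Gamma$ of the elementary modifications along lines used in [BF].

Choose general $L_1\in W^1_6$ and $L_2,\dots,L_r\in W^1_5$. These are base-point-free pencils with no nonzero maps between distinct ones. The Petri condition and the base-point-free pencil trick give $H^1(L_i^2)=0$. It follows that $H^1(L_i\otimes L_j)=0$ for all $i,j$: for $i<j$, specialize $L_i$ to $L_j$, or to $L_j(p)$ if $i=1$.

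The orthogonal sum of these pencils gives a map $f_0:\Gamma\to LG_r$ with $f_0^*\mathcal Q=\bigoplus L_i$. Since $T_{LG_r}=\operatorname{Sym}^2\mathcal Q$, it is a smooth point of $\operatorname{Hom}(\Gamma,LG_r)$. All such maps form an irreducible family, so they lie on a single component $\mathcal K$.

**Proposition 4.1.** *The general map in $\mathcal K$ is regular. Hence $\mathcal K$ determines a component $M_d^*$ of $MI_d$.*

*Proof.* For a map $f$ with $\mathcal F=f^*\mathcal Q$, let $A_f\subset\operatorname{End}V$ be the algebra preserving the kernel of $V\otimes\mathcal O\to\mathcal F$. We have $A_{f_0}\subset\operatorname{End}(\bigoplus L_i)=\mathbb C^r$. The following open conditions therefore hold near $f_0$:

- $A_f$ has no nonzero nilpotent element;
- $H^1(\mathcal F\otimes\mathcal F)=0$;
- every quotient bundle of $\mathcal F$ has slope at least 5.

Suppose such an $f$ is not regular. Then some $\omega'\in\Lambda^2V\setminus\mathbb C\omega$ maps to zero in $H^0(\Lambda^2\mathcal F)$. The element $\omega'\omega^{-1}\in A_f$ is self-adjoint and not scalar. As $A_f$ has no nonzero nilpotents, it has at least two eigenvalues. Its generalized eigenspaces split $f$ as an orthogonal sum, with $\mathcal F=\mathcal F'\oplus\mathcal F''$ of positive ranks $r',r''$.

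Orthogonal splittings of $V$ of this type depend on $4r'r''$ parameters. So these maps depend on at most
$$\chi(\operatorname{Sym}^2\mathcal F')+\chi(\operatorname{Sym}^2\mathcal F'')+4r'r''$$
parameters. This is less than $\dim\mathcal K=\chi(\operatorname{Sym}^2\mathcal F)$, because
$$\chi(\mathcal F'\otimes\mathcal F'')=r'r''\bigl(\mu(\mathcal F')+\mu(\mathcal F'')-6\bigr)>4r'r''.\qquad∎$$

## 5. Bundles with $c_2\le9$ are instantons

**Proposition 5.1.** *Let $X$ be smooth and let $F\in M_d$ with $d\le9$. Then $H^1(F(-1))=0$, $H^2(F)=0$, and $h^0(F)=10-d+h^1(F)$.*

*Proof.* Let $S$ be very general. We have $\chi(F_S)=10-d>0$ and $h^2(F_S)=0$. So $F_S$ has a nonzero section, which by stability vanishes on a scheme $\zeta$ of length $d$.

We claim that $H^1(I_\zeta(t))=0$ for $t\ge2$. Otherwise, since $(tH)^2\ge4d+1$, the Beltrametti–Sommese criterion [BS] gives a nonzero effective divisor $D$ with $tH\cdot D<2d$. This is impossible, since $tH\cdot D\ge24$.

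Hence $H^1(F_S(-t))=H^1(F_S(t-1))^*=0$ for $t\ge2$. Descending induction on $t$ gives $H^1(F(-2))=0$. Thus $H^2(F)=0$, and $H^1(F(-1))$ injects into $H^1(F_S(-1))$. The formula for $h^0(F)$ follows from Riemann–Roch.

Suppose $0\neq\xi\in H^1(F(-1))$. It defines an extension $0\to\mathcal O_X\to F'\to F\to0$. Since $H^2(\mathcal O_X(-1))=0$, the class $\xi$ lifts to $H^1(F'(-1))$ and defines
$$0\to F'\to G\to\mathcal O_X(1)\to0.$$
Both extensions remain nonsplit on $S$.

Subsheaves of $F'_S$ of rank at most two have $c_1\le0$. Indeed, a saturated counterexample would map isomorphically onto $F_S$ and split the first extension. It follows that a saturated subsheaf of $G_S$ of slope greater than $\frac12$ would map isomorphically onto $\mathcal O_S(1)$ and split the second. So $G_S$ is semistable, with Mukai vector $(4,2H,16-d)$.

If $G_S$ is stable, (F3) gives $16-d\le6$. Otherwise it has two stable factors with Mukai vectors $(2,H,a_i)$ and $a_i\le3$, so again $16-d\le6$. This contradicts $d\le9$. ∎

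## 6. Curves of small degree

In this section $X$ is any smooth prime Fano threefold of genus 7. A *curve* is a Cohen–Macaulay subscheme of pure dimension one. A *family* is an irreducible locally closed subset of the Hilbert scheme.

**Lemma 6.1.** *If an $n$-dimensional family of integral curves of degree $a$ lies on a surface in $X$, then $12(n-1)\le a^2$.*

*Proof.* We may assume that $n\ge1$ and that the surface is integral. Its degree is at least 12. Infinitely many members pass through $n-1$ general points. So on a resolution, the strict transform of a general member has self-intersection at least $n-1$. Apply the Hodge index theorem. ∎

**Lemma 6.2.** *Consider a family of connected reduced curves of degree $e\le9$ whose components are smooth rational curves. Its dimension is at most $e$. It is at most $e-1$ if the curves are reducible, and at most $1$ if all components are lines.*

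*Proof.* A line $\ell$ has normal bundle of type $(0,-1)$ or $(1,-2)$, so $h^0(I_\ell^2(1))\ge9-7=2$. Every line meeting $\ell$ lies in the base locus of this linear system. That base locus contains no surface, because $\operatorname{Pic}X=\mathbb ZH$. So $\ell$ meets only finitely many lines.

Now take a family of smooth rational curves of degree $a\le9$. If it covers $X$, its general member is free, so its dimension is at most $h^0(N)=a$. If it does not cover $X$, Lemma 6.1 bounds its dimension by $a-1$ when $a\geq2$, and by 1 when $a=1$. This proves the first and last assertions.

Suppose a family of reducible curves has dimension $e$. Then its components move independently, each in a family of dimension equal to its degree. A component of degree at least two is then a general free curve, and so avoids any given curve [Ko, II.3.7]. Two independently moving lines are also disjoint in general. This contradicts connectedness. ∎

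The next argument adapts [IM, Lemma 4.5].

**Lemma 6.3.** *Let $5\le d\le9$. Let $\mathcal H$ be a family of dimension $n\ge d$ of integral local complete intersection curves $C$ of degree $d$ with $\omega_C\cong\mathcal O_C$. Then $n=d$. The general member is smooth, has $H^1(N_C)=0$, and avoids any given curve.*

*Proof.* We may assume $\mathcal H$ is smooth. Since $12(d-2)>d^2$, Lemma 6.1 shows that no subfamily of dimension at least $d-1$ lies on a surface. In particular $\mathcal H$ covers $X$.

We claim that two general points of $X$ lie on a member. Suppose not, and fix a general member $C$. For general $p\in C$, the members through $p$ form a subvariety that is smooth of codimension two at $[C]$. Let $\mathcal H_p$ be its component through $[C]$. It sweeps out an irreducible surface $Y_p$.

We have $\dim(\mathcal H_p\cap\mathcal H_{p'})\ge n-4>0$, so $Y_p=Y_{p'}$. A member other than $C$ lies in only finitely many $\mathcal H_p$. Hence this one surface contains a family of dimension at least $n-1$. This contradiction proves the claim.

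By generic smoothness, $H^0(N_C)\to N_C|_p\oplus N_C|_{p'}$ is onto for general $C,p,p'$. So $N_C(-p)$ is generically generated by global sections.

Let $x\in C$ be any point, with ideal $\mathfrak m_x\subset\mathcal O_C$, and take a general $p\neq x$. By duality $h^0(\mathfrak m_x^\vee)=h^1(\mathfrak m_x)=1$, so $H^0(\mathfrak m_x^\vee(-p))=0$. Hence
$$H^1(N_C\otimes\mathfrak m_x)^*=\operatorname{Hom}(N_C(-p),\mathfrak m_x^\vee(-p))=0.$$
Thus $H^1(N_C)=0$ and $N_C$ is globally generated.

The Hilbert scheme is therefore smooth of dimension $d$ at $[C]$, and the evaluation map from the universal curve to $X$ is smooth along $C$. Generic smoothness shows that the general member is smooth. A dimension count shows that it avoids any given curve. ∎

Say that a curve $E$ has *genus zero* if $h^0(\mathcal O_E)=1$ and $h^1(\mathcal O_E)=0$. Such a curve may be nonreduced. Its reduced components are smooth rational curves.

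**Lemma 6.4.**

*(a) Every curve $Y\subset X$ of degree at most 4 has $H^1(\mathcal O_Y)=0$.*

*(b) Let $F\in MI_d$, and let $E$ have genus zero and degree $t$. Suppose that $t\le4$, or that $t=5$ and $d\ne7$. Then $h^1(F|_E)\le h^1(F)$.*

*Proof.* We first make an observation. A nonsplit extension of $I_Y(1)$ by a vector bundle stays nonsplit over any subsheaf of $I_Y(1)$ whose quotient is supported in codimension at least two. This holds because $\operatorname{Ext}^1$ from such a quotient to a vector bundle vanishes.

(a) A nonzero element of $H^1(\mathcal O_Y)^*=\operatorname{Ext}^1(I_Y(1),\mathcal O_X)$ gives a torsion-free sheaf of rank two with $c_1=1$ and $c_2\le4$. It is stable by the observation, contrary to (F3).

(b) It suffices to prove $H^2(F\otimes I_E)=0$. Otherwise Serre duality gives a nonsplit extension
$$0\to F(-1)\to G\to I_E(1)\to0.$$
Nonzero subsheaves of $F(-1)$ have $c_1\le-1$. Together with the observation, this shows that $G$ is semistable with $c_1=0$. So the subsheaf generated by $H^0(G)$ is trivial, and $h^0(G)\le3$, with equality only if $G\cong\mathcal O_X^3$.

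On the other hand, $h^0(G)=h^0(I_E(1))\ge8-t$. Hence $t=5$ and $0=c_2(G)=d+t-12$, so $d=7$. This case was excluded. ∎

**Lemma 6.5.** *Let $E$ be a genus zero curve that is not integral. Then $E$ contains a genus zero curve $E_1$ such that $[E]=[E_1]+[R]$ as cycles, for some reduced component $R$.*

*Proof.* Choose a proper genus zero subcurve $E_1$ of maximal degree. Then $T=I_{E_1}/I_E$ is acyclic and has no nonzero proper acyclic subsheaf.

Take a component $R$ of the support of $T$ and a point $x\in R$ lying on no other component of $E$. Since $T$ has depth one, there is a nonsplit extension $0\to T\to T^+\to\mathbb C_x\to0$. The sheaf $T^+$ is pure, so it is an $\mathcal O_E$-module, and $h^0(T^+)=1$.

Its nonzero section generates a subsheaf $\mathcal O_Y$, where $Y\subset E$ has genus zero and contains $R$. The sheaf $\mathcal O_Y\cap T=\mathfrak m_x\mathcal O_Y$ is nonzero and acyclic, so it equals $T$. It surjects onto $\mathcal O_R(-x)$ with acyclic kernel. Hence $T\cong\mathcal O_R(-x)$. ∎

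## 7. The general zero locus is smooth

**Proposition 7.1.** *Let $X$ be general, let $5\le d\le9$, and let $\mathcal M$ be any irreducible component of $M_d$. Then $\mathcal M$ is generically smooth of dimension $2d-9$. A general $F\in\mathcal M$ has $h^1(F)=0$, and its general section vanishes on a smooth elliptic curve spanning a $\mathbb P^{d-1}$.*

*Proof.* Shrink $\mathcal M$ so that $h=h^1(F)$ is constant. By Proposition 5.1, $F$ has nonzero sections. Each gives a sequence
$$0\to\mathcal O_X\to F\to I_C(1)\to0,$$
where $C$ is a local complete intersection curve of degree $d$ with $\omega_C\cong\mathcal O_C$ and $N_C=F|_C$. The instanton condition gives $h^0(\mathcal O_C)=1$. So the extension is unique, and $C$ determines both $F$ and the section up to a scalar.

Deformation theory gives $\dim\mathcal M\ge1-\chi(F,F)=2d-9$. Hence these curves form a family $\mathcal H$ with
$$\dim\mathcal H=\dim\mathcal M+9-d+h\ \ge\ d+h.\tag{7}$$
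We show that the general member of $\mathcal H$ is integral. We shrink $\mathcal H$ whenever convenient.

**Residual curves.** Let $Y\subsetneq C$ be a nonempty subcurve. Its residual $Y'\subset C$ is defined by the annihilator of $I_Y/I_C$. By Gorenstein duality, $Y\mapsto Y'$ is an inclusion-reversing involution, $[Y]+[Y']=[C]$, and $I_Y/I_C\cong\omega_{Y'}$.

A proper ideal of $\mathcal O_C$ has no nonzero sections, so $H^1(\mathcal O_Y)=0$. Also $\chi(\mathcal O_Y)=\chi(\mathcal O_{Y'})$. Thus $Y$ has genus zero if and only if $Y'$ does. The tangent space at $C$ to the scheme of curves containing $Y$ is
$$\operatorname{Hom}(I_C,I_Y/I_C)=H^0(F\otimes\omega_{Y'}).\tag{8}$$

If the general $C$ is reduced and reducible, its components are smooth rational curves, and Lemma 6.2 contradicts (7).

So suppose that the general $C$ is nonreduced. Then $D=C_{\rm red}$ has genus zero. Let $e=\deg D$.

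**Case 1: $e\ge4$ and $D$ is reducible.** Fix $D$, and let $\mathcal H_D\subset\mathcal H$ be the locus of curves with reduction $D$. For $C\in\mathcal H_D$, the residual $E=D'$ has genus zero and degree $d-e\le5$, with equality only if $d=9$. So $h^1(F|_E)\le h$ by Lemma 6.4(b).

Choose a smooth hyperplane section $S$ transverse to $D$, and consider the map $C\mapsto C\cap S$ on $\mathcal H_D$. Its image consists of length $d$ subschemes of $S$ whose support is a fixed set of $e$ points. By [Br], the image has dimension at most $d-e$.

Since $S$ contains no component of $D$, (8) shows that the tangent spaces to the fibres of this map lie in
$$H^0(F\otimes\omega_E(-1))=H^1(F|_E)^*.$$
So $\dim\mathcal H_D\le d-e+h$. The curve $D$ depends on at most $e-1$ parameters by Lemma 6.2. Thus $\dim\mathcal H\le d+h-1$, contradicting (7).

**Case 2: $e\ge4$ and $D$ is irreducible.** Then $e=4$ and $[C]=2[D]$. The curve $C$ is determined by $D$ and a surjection $N_D^\vee\to\omega_D$, that is, by a line subbundle of degree 2 in $N_D$. Since $\deg N_D=2$, there is at most one such subbundle. So $\dim\mathcal H\le4$, contradicting (7).

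**Case 3: $e\le3$.** Suppose first that $h^0(F)\ge2$. For a general pencil $\langle s,s'\rangle$ we have $s\wedge s'\ne0$ by stability. The zero loci of the pencil sweep out the hyperplane section $\{s\wedge s'=0\}$, which by (F5) is not covered by lines. So the general zero locus has a unique component of degree 2 or 3, and this component moves. We obtain a rational curve in $\Gamma^{(2)}$ or $\Gamma^{(3)}$. But by (F4) both embed in the Jacobian of $\Gamma$, a contradiction.

Hence $h^0(F)=1$, which means $d=9$ and $h=0$.

The curve $D$ is not a smooth conic, since $d$ is odd. It is not a line either: by (F5) all infinitesimal neighbourhoods of a line have $H^1(\mathcal O)=0$, whereas $h^1(\mathcal O_C)=1$.

Starting from $Y=D$, apply Lemma 6.5 to the residual of $Y$ until $\deg Y\ge4$. Each step enlarges $Y$ to another genus zero subcurve of $C$. The new ideal is the kernel of a surjection $I_Y\to\mathcal O_R(-\mathrm{pt})$, where $R$ is a component of $D$. We count the choices for fixed $Y$ and $R$.

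- Suppose $Y=D$ has at most two components. Then $D$ is smooth or has one node, and $\deg N_D|_R\le1$. So $N_D|_R$ has at most one line subbundle of degree one, and there is at most one choice.
- Suppose $Y$ has degree 3 and is supported on two or three lines. Its multiplicities are at most two, so $B=\mathcal Hom(I_Y,\mathcal O_R)$ is a rank two bundle on the line $R$. A nonzero section of $B(-2)$ would define a curve of degree 4 with $H^1(\mathcal O)\ne0$, contrary to Lemma 6.4(a). So $h^0(B(-1))\le2$, and the choice depends on at most one parameter.

Together with Lemma 6.2, this gives the following bounds for the final curve $Y$.

| $D$ | $\deg Y$ | parameters for $Y$ |
|---|---|---|
| two lines | 4 | $\le2$ |
| three lines | 4 | $\le2$ |
| a line and a smooth conic | 4 or 5 | $\le2$ |
| a twisted cubic | 6 | $\le3$ |

Now let $E=Y'$. It has genus zero and degree $t\in\{5,4,3\}$. Lemma 6.4(b) gives $H^1(F|_E)=0$, that is,
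$$H^0(F\otimes\omega_E(-1))=0.\tag{9}$$

Let $\pi:E\to\mathbb P^1$ be a finite linear projection. Then $\pi_*\mathcal O_E=\mathcal O\oplus\mathcal O(-1)^{t-1}$, so $\pi_*\omega_E(1)=\mathcal O(-1)\oplus\mathcal O^{t-1}$. The cokernel of the evaluation map of $\omega_E(1)$ therefore has finite length, or else is $\mathcal O_\ell(-1)$ for a line $\ell$. In the second case duality gives an inclusion $\mathcal O_\ell\subset\mathcal O_E$, which is impossible because $h^0(\mathcal O_E)=1$ and $t>1$. So $\omega_E(1)$ is generically generated by global sections. Since $H^1(F|_E)=0$, this gives
$$H^1(F\otimes\omega_E(1))=0.\tag{10}$$

By (9) and (10),
$$\pi_*(F\otimes\omega_E)=\mathcal O^{u}\oplus\mathcal O(-1)^{v}\oplus\mathcal O(-2)^{w},$$
where $u+v+w=2t$ and $u-w=\chi(F\otimes\omega_E)=t-2$. Thus the tangent space (8) has dimension $u\le(3t-2)/2$. For $\deg Y=4,5,6$ this is at most $6,5,3$ respectively. The table now gives $\dim\mathcal H\le8$, contradicting (7).

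**Conclusion.** The general $C$ is integral. By Lemma 6.3 it is smooth, $H^1(N_C)=0$, and $\dim\mathcal H=d$. By (7), $h=0$ and $\dim\mathcal M=2d-9$. Then $h^0(I_C(1))=9-d$, so $C$ spans a $\mathbb P^{d-1}$.

Finally, $\operatorname{Ext}^2(F,F)=H^2(F\otimes I_C)$ is a quotient of $H^1(N_C)=0$, since $H^2(F)=0$. So $M_d$ is smooth at $F$. ∎

## 8. Proof of Theorem A

**Part (1).** Since $M_5\cong\Gamma$, assume $6\le d\le9$. By Propositions 5.1 and 7.1, only irreducibility remains.

Perrin [Pe, Théorème 0.1] proved that for every smooth elliptic curve $C$ and every $d\ge4$, the scheme of degree $d$ morphisms $C\to\Sigma$ is irreducible of the expected dimension $8d$. Let $C$ vary over a smooth irreducible curve realizing every $j$-invariant. Each component of the relative morphism scheme has dimension at least $8d+1$, so that scheme is irreducible. Hence the family of smooth elliptic curves of degree $d$ in $\Sigma$ is irreducible.

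Let $\mathcal I$ be the variety of pairs $(C,\Lambda)$, where $C\subset\Sigma$ is such a curve spanning a $\mathbb P^{d-1}$, and $\Lambda\supset C$ is a $\mathbb P^8$ in $\mathbb P^{15}$. It is a Grassmannian bundle over an irreducible variety, so it is irreducible.

Let $k$ be the function field of $Gr(9,16)$, and let $X_k$ be the generic linear section. The preceding results apply to $X_{\bar k}$. The generic fibre $\mathcal I_k$ is irreducible, so $\operatorname{Gal}(\bar k/k)$ acts transitively on the components of $\mathcal I_{\bar k}$. By Proposition 7.1, the Serre construction maps $\mathcal I_{\bar k}$ onto a dense subset of $M_d(X_{\bar k})$. Hence the Galois group acts transitively on the components of $M_d(X_{\bar k})$.

The curve $\Gamma$, the bundle $\mathcal E$ and the construction $f\mapsto F$ are defined over $k$. The family of orthogonal sums of pencils in §4 is Galois invariant. So the component $M_d^*$ of Proposition 4.1 is Galois invariant, and it is therefore the only component.

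Geometric irreducibility of the generic fibre spreads to a nonempty open subset of $Gr(9,16)$. This proves (1).

**Part (2).** For $F\in M_d$, the bundle $F(-1)$ carries a nondegenerate skew form with values in $\omega_X$. For such bundles on a projective threefold, $h^0+h^2$ modulo 2 is invariant under deformation ([AR]; see also [Ke]). By stability and Serre duality, this says that
$$\alpha(F)=h^1(F(-1))\bmod2$$
is locally constant on $M_d$. Instantons exist for every $d\ge5$ by [CF, Main Theorem 1], and they have $\alpha=0$.

By [CFK, Theorem 1.1], $X$ contains smooth elliptic curves of each degree from 5 to 10. A curve of degree $a$ among these moves in a family of dimension at least $\chi(N)=a$. By Lemma 6.3, those of degree at most 9 can be chosen to avoid any given curve.

Every $d\ge10$ other than 19 is a sum of an even number $m$ of integers between 5 and 9. For $d=19$ we use $19=10+9$ and choose the curve of degree 10 first. So $X$ contains a disjoint union $C$ of an even number $m$ of smooth elliptic curves, of total degree $d$.

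The Serre construction gives a vector bundle $0\to\mathcal O_X\to F\to I_C(1)\to0$. It is stable because $H^0(F(-1))=0$. Moreover $h^1(F(-1))=h^1(I_C)=m-1$ is odd. Both values of $\alpha$ occur, so $M_d$ is disconnected. ∎

## 9. Proof of Theorem C

We first identify the Abel–Jacobi map. By (F2), $\Phi$ identifies $\operatorname{Pic}^0(\Gamma)$ with the numerically trivial part of $K_0(X)$. Since $CH_0(X)=\mathbb Z$, the class $c_2$ identifies the latter with the group of degree zero 1-cycles modulo rational equivalence. This group is $J(X)$; see [IM, §3].

For $F,F'\in MI_d$, sequence (4) gives
$$[F]-[F']=\Phi\bigl([\det\Phi^!F]-[\det\Phi^!F']\bigr).$$
So, up to translation, the Abel–Jacobi map is $F\mapsto\det\Phi^!F$.

Now let $d=7$, so that $r=2$. The variety $LG_2\subset\mathbb P^4$ is a smooth quadric with automorphism group $PSp(4)$. By Theorem B and Proposition 5.1, $M_7$ is the moduli space of pairs $(L,q)$ of the following kind:

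- $L\in\operatorname{Pic}^{11}(\Gamma)$ is base point free with $h^0(L)=5$;
- $q$ is a smooth quadric containing the image of $\Gamma$ in $\mathbb P^4$.

The Abel–Jacobi map is $(L,q)\mapsto L$.

We have $h^0(L)=5$ exactly off the curve $K-\Gamma$. On that open set, let $Z^\circ$ be the degeneracy scheme of $\operatorname{Sym}^2H^0(L)\to H^0(L^2)$. This is a map of bundles of ranks 15 and 16, so every component of $Z^\circ$ has dimension at least 5.

If such an $L$ has a base point $p$, then $L=K(p-a-b)$ for some $a,b\in\Gamma$. These bundles depend on at most three parameters.

Suppose the kernel contains a singular quadric. That quadric has rank 3 or 4, and its rulings give $L=A\otimes B(\Delta)$ with pencils $A,B$ and $\Delta\ge0$. Both pencils have degree at least 5. So $L\in W^1_5+W^1_6$, a locus of dimension at most 4.

Remove these two loci. What remains is dense in $Z^\circ$. On it the kernel is spanned by a single smooth quadric, because every pencil of quadrics has a singular member. The kernel is thus a line bundle on this open subscheme, and it defines an inverse to the Abel–Jacobi map there. By Theorem A, $Z^\circ$ is irreducible, generically reduced and of dimension 5, and $M_7\to Z$ is birational.

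It remains to compute the class of $Z$. The direct images of a normalized Poincaré bundle and of its square have Chern characters $5-\theta$ and $16-4\theta$. The symmetric square of the first has character $15-6\theta+\frac12\theta^2$. The difference of target and source therefore has character $1+2\theta-\frac12\theta^2$, and its second Chern class is $\frac52\theta^2$. The curve $K-\Gamma$ has codimension 6 and does not affect this computation. Porteous' formula gives $[Z]=\frac52\theta^2$. ∎
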